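\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Non-free actions and flexible lattices]{Generic symmetry-forced infinitesimal rigidity: non-free actions and flexible lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which symmetric frameworks in the plane are generically minimally infinitesimally rigid under forced symmetry. The group is arbitrary, joints may lie on mirrors and rotation centers, and the lattice may be fixed or flexible. The answer is a count together with a parity condition, and it can be tested in deterministic polynomial time. When the group is held fixed, we list all obstructions beyond counting. They are the expansions of two families of doubled cycles and of Dixon's mechanism on two perpendicular mirrors. When the lattice is flexible, counts of the usual kind fail for each of the twelve orientation-reversing wallpaper groups. These results rest on a description of the algebraic matroid of any family of products of two affine forms.
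\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} in the plane is a graph together with a placement of its vertices in $\R^2$. The vertices are called \emph{joints} and the edges \emph{bars}. An \emph{infinitesimal motion} gives each joint a velocity so that no bar changes length to first order. The framework is \emph{infinitesimally rigid} if all such velocities come from isometries. For a generic placement this depends only on the graph. Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman} proved that the minimally rigid graphs are those with $2|V|-3$ edges in which every nonempty edge set $F$ satisfies $|F|\le 2|V(F)|-3$, where $V(F)$ is the set of vertices of $F$.

Now let a group $\cS$ of isometries act on the framework with finitely many orbits of joints and bars, and admit only those motions that retain the symmetry. Such a framework is recorded by a \emph{gain graph}, which has a vertex for each orbit of joints and an arc, labeled by an element of $\cS$, for each orbit of bars. Each connected set $F$ of arcs determines a subgroup $\langle F\rangle$ of $\cS$, up to conjugacy. A gain graph is minimally rigid when its length constraints are independent and there are the right number of them, so the task is to characterize independence. Our starting point is the main theorem of Bernstein~\cite{Bernstein}, which can be put as follows.

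\begin{thm}[\cite{Bernstein}]\label{thm:bernstein}
Suppose that $\cS$ preserves orientation, acts freely on the joints, and is held fixed during motions. A gain graph is generically independent if and only if $|F|\le 2|V(F)|-\alpha(F)$ for every nonempty connected set $F$ of arcs. Here $\alpha(F)$ is $3$ if $\langle F\rangle$ is trivial, $2$ if it is a nontrivial group of translations, $1$ if it is a nontrivial group of rotations about a point, and $0$ otherwise.
\end{thm}

Each of the three hypotheses is restrictive. A crystal may have reflection symmetry, atoms on its mirrors, and a lattice that deforms as it moves. Each hypothesis has been weakened in special cases.

For free actions of fixed groups that reverse orientation, Malestein and Theran~\cite{MT1} treat a single reflection. Jord\'an, Kaszanitzky, and Tanigawa~\cite{JKT} treat dihedral groups whose rotation subgroup has odd order. They also show, by means of Bottema's mechanism and doubled cycles, that counting is not enough in the even case. Esson, Kastis, and Schulze~\cite{EKS} treat the wallpaper groups $pm$, $cm$, and $pg$. For non-free actions, rotation groups are handled in \cite[Section~4.3]{MT1}, and La Porta and Schulze~\cite{LS} handle the groups generated by one reflection, half-turn, or threefold rotation. We know of no characterization that allows joints on mirrors for a group with more than one reflection. Flexible lattices were introduced by Borcea and Streinu~\cite{BS}, and Malestein and Theran~\cite{MT0,MT2} settled the five orientation-preserving wallpaper groups in this model. For the other twelve we know only of necessary counts~\cite{RSW}.

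We remove all three hypotheses at once. Theorem~\ref{thm:general} characterizes independence for every group of plane isometries, every choice of stabilizers, and every affine space of allowed lattice deformations. It consists of a count and a parity condition on a double cover of the gain graph, and both can be checked in deterministic polynomial time. For a fixed group and arbitrary stabilizers, Theorem~\ref{thm:fixed} replaces the parity condition by an explicit list of forbidden subgraphs. One family on this list consists of joints on mirrors and has no counterpart for free actions. It follows that, for a fixed group, counting decides rigidity exactly when the group has no two reflections in perpendicular lines. Flexible lattices behave differently. Example~\ref{ex:glide} shows that a single glide reflection already defeats every count that depends only on the types of the groups $\langle F\rangle$.

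The proofs begin with the fact that a squared length factors as $(x+iy)(x-iy)$, as in~\cite{Capco,Bernstein}. Under the hypotheses of Theorem~\ref{thm:bernstein} the two factors involve separate variables, and one obtains a Hadamard product of affine spaces. Reflections, and joints on mirrors, mix the variables. We therefore study arbitrary products of two affine forms, a direction proposed at the end of~\cite{Bernstein}. In place of tropical geometry we use the ratio of the two factors, which records the direction of the bar. Changing its sign turns the bar through a right angle. Comparing a system of directions with the perpendicular system is the method of Malestein and Theran~\cite{MT1}. Here it reduces the problem to deciding when a matrix and its negative have the same principal minors, to which theorems of Hartfiel and Loewy~\cite{HL,Loewy} and of Chatterjee, Ghosh, Gurjar, and Raj~\cite{CGGR} apply.

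Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:products} describes the algebraic matroid of products of pairs of affine forms, and the structure of its exceptional circuits. Section~\ref{sec:gain} sets up gain graphs with stabilizers and lattice deformations, and proves Theorem~\ref{thm:general}. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}.

\section{Algebraic matroids, transversals, and principal minors}\label{sec:prelim}

Rational functions on a complex affine space are algebraically independent if and only if their differentials at a generic point are linearly independent. The independent subfamilies of a given family form its \emph{algebraic matroid}. We will use the following theorem of Rado; see~\cite{Schrijver} for it, and for the polynomial-time algorithms for matroid intersection and submodular minimization.

\begin{thm}[Rado]\label{thm:rado}
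Let $U_e$, $e\in E$, be finitely many subspaces of a complex vector space, each with a given finite spanning set. One can choose linearly independent vectors, one from each spanning set, if and only if $\dim\sum_{e\in F}U_e\ge|F|$ for all $F\subseteq E$.
\end{thm}

In that case a generic choice of one vector from each $U_e$ is also independent. In particular, if $U_e$ is spanned by $a_e$ and $b_e$, then the vectors $a_e-t_eb_e$ are independent for generic $t\in\C^E$.

For a square matrix $N$ indexed by $E$, write $N[F,F']$ for the submatrix with rows $F$ and columns $F'$.

\begin{thm}[\cite{HL,Loewy}]\label{thm:loewy}
Let $N$ be a complex square matrix indexed by $E$. Suppose that $N[F,E\setminus F]\neq0$ for every nonempty proper subset $F$. Suppose also that there is no $F$ with $2\le|F|\le|E|-2$ for which $N[F,E\setminus F]$ and $N[E\setminus F,F]$ both have rank one. Then every matrix with the same principal minors as $N$ equals $DND^{-1}$ or $DN^{T}D^{-1}$ for some invertible diagonal matrix $D$.
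\end{thm}

The first hypothesis says that the directed graph of nonzero entries of $N$ is strongly connected.

\begin{thm}[{\cite[Theorem~1.2]{CGGR}}]\label{thm:cggr}
One can decide in deterministic polynomial time whether two square matrices over a field have the same principal minors.
\end{thm}

Throughout, running times count arithmetic operations in the field of the input.

\section{The algebraic matroid of products of pairs of affine forms}\label{sec:products}

Let $E$ be a finite set. For each $e\in E$ let $a_e$ and $b_e$ be nonzero affine forms on a complex affine space, and put $q_e=a_eb_e$. For $F\subseteq E$, let $W(F)$ be the span of the linear parts of the forms $a_e,b_e$ with $e\in F$. Define
\[
r(F)=\dim W(F),\qquad \sigma(F)=r(F)-|F|.
\]
The function $\sigma$ is submodular. We call it the \emph{surplus}.

\begin{defn}\label{def:critical}
A set $F$ is \emph{collapsible} if the forms $a_e,b_e$ with $e\in F$ have a common zero. A nonempty collapsible set $C$ is \emph{critical} if $\sigma(C)=0$ and every nonempty proper subset of $C$ has positive surplus. A \emph{transversal basis} of $C$ is a choice of $a_e$ or $b_e$ for each $e\in C$ whose linear parts form a basis of $W(C)$. A critical set is \emph{even} if any two of its transversal bases differ at an even number of elements.
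\end{defn}

\begin{thm}\label{thm:products}
The products $q_e$, $e\in E$, are algebraically independent if and only if $\sigma(F)\ge0$ for all $F\subseteq E$ and no critical set is even. This can be decided in deterministic polynomial time.
\end{thm}

If the $a_e$ and the $b_e$ involve separate variables, then all transversal bases of a critical set use the same number of $a_e$, so every critical set is even. Thus Theorem~\ref{thm:products} contains the description of Hadamard products of two affine spaces in~\cite{Bernstein}.

\subsection{Ratios and parity}
Put $t_e(x)=a_e(x)/b_e(x)$. The first lemma is a form of Lov\'asz's theorem on Dilworth truncations~\cite{Lovasz}, which was applied to Hadamard products in~\cite{ADT}. We include a short proof.

\begin{lemma}\label{lem:ratios}
Suppose that for every nonempty $F\subseteq E$, the affine forms $a_e,b_e$ with $e\in F$ span a space of dimension at least $|F|+1$. Then the ratios $t_e(x)$, $e\in E$, are algebraically independent.
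\end{lemma}
\begin{proof}
After homogenizing we may assume that the forms are linear. Fix $e$. Rado's condition still holds if the span of $a_e,b_e$ is listed twice. So for generic $t\in\C^E$, the forms $a_f-t_fb_f$, $f\in E$, together with $b_e$, are linearly independent. This holds for every $e$. Hence no $b_e$ vanishes at a generic point $x$ of the common kernel of the $a_f-t_fb_f$, and $t(x)=t$.
\end{proof}

When studying a critical set $C$ we move a common zero of its forms to the origin, so that they are linear. Let $\Delta_C(t)$ be the determinant of the vectors $a_e-t_eb_e$, $e\in C$, in a basis of $W(C)$. This polynomial has degree at most one in each variable, and its monomials correspond to the transversal bases. It is nonzero by Theorem~\ref{thm:rado}. The set $C$ is even if and only if $\Delta_C(-t)=\pm\Delta_C(t)$.

\begin{lemma}\label{lem:parity}
If $C$ is critical, then the $q_e$, $e\in C$, are dependent if and only if $C$ is even.
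\end{lemma}
\begin{proof}
For generic $x$, the forms $a_e-t_e(x)b_e$ vanish at $x$ and so do not span $W(C)$. Hence $\Delta_C(t(x))=0$. Some irreducible factor of $\Delta_C$ therefore vanishes at $t(x)$. By Lemma~\ref{lem:ratios} every proper subfamily of the ratios is independent, so this factor involves every variable. As $\Delta_C$ has degree at most one in each variable, it is irreducible. It thus generates the ideal of relations among the ratios.

The differential of $q_e$ at $x$ is $b_e(x)\,(a_e+t_e(x)b_e)$. So the $q_e$ are dependent if and only if $\Delta_C(-t(x))$ vanishes identically. This means that $\Delta_C(t)$ divides $\Delta_C(-t)$, that is, $\Delta_C(-t)=\pm\Delta_C(t)$.
\end{proof}

Exchanging $a_e$ with $b_e$ changes nothing in Definition~\ref{def:critical}. We may therefore arrange that the $a_e$, $e\in C$, form a transversal basis, and write $b_e=\sum_{f\in C}N_{ef}a_f$. Then
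\begin{equation}\label{eq:N}
\Delta_C(t)=\det(I-\operatorname{diag}(t)N),\qquad \sigma(F)=\operatorname{rank}N[F,C\setminus F]\quad(F\subseteq C).
\end{equation}
In particular, $C$ is even if and only if $N$ and $-N$ have the same principal minors.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
The differential of $q_e$ lies in $W(\{e\})$, so $\sigma\ge0$ is necessary. The second condition is necessary by Lemma~\ref{lem:parity}.

Assume both conditions. By submodularity, the sets of surplus zero are closed under union and intersection. So the critical sets $C_1,\dots,C_m$ are disjoint, their union $C_0$ has surplus zero, and $W(C_0)=\bigoplus_{i=1}^m W(C_i)$. By Lemma~\ref{lem:parity}, the differentials $dq_e$, $e\in C_0$, form a basis of $W(C_0)$ at a generic point.

Let $F\subseteq E\setminus C_0$ be nonempty. Since $F$ contains no critical set, either $\sigma(F)\ge1$ or $F$ is not collapsible. In the second case the constant $1$ lies in the span of the forms of $F$. In both cases this span has dimension at least $|F|+1$. By Lemma~\ref{lem:ratios}, the ratios indexed by $E\setminus C_0$ are algebraically independent. We also have $r(F\cup C_0)-r(C_0)\ge|F|$. By Theorem~\ref{thm:rado}, the linear parts of the forms $a_e+t_eb_e$, $e\notin C_0$, are independent modulo $W(C_0)$ for generic $t$. They are therefore independent modulo $W(C_0)$ for $t=t(x)$ with $x$ generic. So all the differentials are independent.

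For the algorithm, use submodular minimization to test whether $\sigma\ge0$ and to find, for each $e$, the smallest set of surplus zero containing $e$, if there is one. The critical sets are the minimal ones among these that are collapsible. For each, find a transversal basis by matroid intersection, compute $N$, and apply Theorem~\ref{thm:cggr} to $N$ and $-N$.
\end{proof}

\subsection{The structure of even critical sets}
Let $C$ be critical. For $F\subseteq C$ write $F'=C\setminus F$. Then
\begin{equation}\label{eq:meet}
\dim\bigl(W(F)\cap W(F')\bigr)=\sigma(F)+\sigma(F').
\end{equation}
Call $F$ a \emph{side} of $C$ if $|F|,|F'|\ge2$ and $\sigma(F)=\sigma(F')=1$. A minimal side is a \emph{leaf}. Call $F$ \emph{split} if $W(F)$ has a linear involution $J$ such that, for each $e\in F$, the forms $a_e$ and $b_e$ are eigenvectors with opposite eigenvalues. For $\eps\in\{\pm1\}^C$, say that $C$ is \emph{$\eps$-even} if $\Delta_C(\eps t)=\pm\Delta_C(t)$, where $(\eps t)_e=\eps_et_e$. Evenness is the case $\eps\equiv-1$.

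\begin{lemma}\label{lem:prime}
Let $C$ be an $\eps$-even critical set with no side. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a linear map $J$ on $W(C)$ with $J^2=1$ such that, for each $e$, the forms $a_e,b_e$ are eigenvectors whose eigenvalues have product $\eps_e$.
\item $\eps\equiv-1$, and $\sum_{e\in C}\omega_eq_e=0$ for some nonzero constants $\omega_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:N}, the matrix $N$ satisfies the hypotheses of Theorem~\ref{thm:loewy} and has the same principal minors as $\operatorname{diag}(\eps)N$. Let $\delta_e$ be the entries of the resulting diagonal matrix.

Suppose that $\eps_eN_{ef}=\delta_eN_{ef}/\delta_f$ for all $e,f$. Then $\delta_f=\eps_e\delta_e$ whenever $N_{ef}\ne0$. By strong connectivity we may scale so that each $\delta_e$ is $\pm1$. Setting $Ja_e=\delta_ea_e$ gives $Jb_e=\eps_e\delta_eb_e$, so (a) holds.

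Otherwise $\eps_eN_{ef}/\delta_e=N_{fe}/\delta_f$ for all $e,f$. Applying this twice gives $\eps_e=\eps_f$ whenever $N_{ef}\ne0$, so $\eps$ is constant. If $\eps\equiv1$, then (a) holds with $J=1$. If $\eps\equiv-1$, then $(N_{ef}/\delta_e)$ is skew-symmetric, and $\sum_eq_e/\delta_e=0$.
\end{proof}

For a side $F$, the space $U=W(F)\cap W(F')$ has dimension two. A basis $(w_1,w_2)$ of $U$ can be regarded as a new pair of forms, which we denote by $f$.

\begin{lemma}\label{lem:glue}
Let $F$ be a side of a critical set $C$.
\begin{enumerate}[(a)]
\item The sets $F+f$ and $F'+f$ are critical. If $F$ is a leaf, then $F+f$ has no side.
\item $C$ is $\eps$-even if and only if $F+f$ and $F'+f$ are both $\eps$-even for some choice of $f$ and of a sign $\eps_f$.
\item Let $C$ be even, let $f$ be as in (b), and let $J$ split $F$. Then $w_1,w_2$ are eigenvectors of $J$ whose eigenvalues have product $\eps_f$. If $F'$ is also split, then so is $C$.
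\end{enumerate}
\end{lemma}
\begin{proof}
For $F_0\subseteq F$ we have $W(F_0+f)\cap W(F')=U$, whence $\sigma(F_0+f)=\sigma(F_0\cup F')$. So $F+f$ is critical, and a side of $F+f$ that avoids $f$ is a side of $C$ properly contained in $F$. Together with symmetry in $F$ and $F'$, this proves (a).

For $w\in W(F)$, let $\Phi_w$ be the determinant in $W(F)$ of the vectors $a_e-t_eb_e$, $e\in F$, together with $w$. The linear map $w\mapsto\Phi_w$ is injective by Theorem~\ref{thm:rado}. Define $\Phi'_w$ in the same way from $F'$. Up to nonzero constants,
\[
\Delta_{F+f}=\Phi_{w_1}-t_f\Phi_{w_2},\qquad
\Delta_{F'+f}=\Phi'_{w_1}-t_f\Phi'_{w_2},\qquad
\Delta_C=\Phi_{w_1}\Phi'_{w_2}-\Phi_{w_2}\Phi'_{w_1},
\]
where the last formula is Laplace expansion along the rows $F$. Thus $F+f$ is $\eps$-even exactly when $\Phi_{w_1}$ and $\Phi_{w_2}$ are eigenvectors of the substitution $t\mapsto\eps t$ whose eigenvalues have product $\eps_f$, and likewise for $F'+f$. This gives the ``if'' part of (b).

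Conversely, let $C$ be $\eps$-even. As a polynomial in the variables of $F'$, $\Delta_C$ has coefficients that span $\{\Phi_w:w\in U\}$. This space is therefore invariant under the substitution, and we choose $f$ so that $\Phi_{w_1},\Phi_{w_2}$ are eigenvectors. Comparing their coefficients in $\Delta_C(\eps t)=\pm\Delta_C(t)$ shows that $\Phi'_{w_1},\Phi'_{w_2}$ are eigenvectors with the same product of eigenvalues. This proves (b).

If $J$ splits $F$, then applying $J$ to all the vectors in the determinant gives $\Phi_w(-t)=\pm\Phi_{Jw}(t)$, with a sign that does not depend on $w$. Injectivity now gives the first claim of (c). If $J'$ splits $F'$, the same claim holds for $J'$. So, after changing the sign of $J'$ if necessary, $J$ and $J'$ agree on $U$, and together they split $C$.
\end{proof}

Repeated use of Lemma~\ref{lem:glue} decomposes every even critical set into pieces of the two kinds in Lemma~\ref{lem:prime}.

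\section{Gain graphs and symmetry-forced rigidity}\label{sec:gain}

\subsection{Stabilizers and lattice deformations}
Let $\cS$ be any group of isometries of $\R^2$. An \emph{$\cS$-gain graph} is a finite directed multigraph $G$ with arc set $E$, a \emph{gain} $\phi(e)\in\cS$ for each arc, and a \emph{stabilizer} $\cS_v\le\cS$ for each vertex. The fixed point set $P_v$ of $\cS_v$ must be nonempty. We call $v$ \emph{free}, a \emph{mirror vertex}, or \emph{pinned} according as $d(v)=\dim P_v$ is $2$, $1$, or $0$. For a set of vertices, a set of arcs, or a graph, $d(\cdot)$ denotes the sum of $d(v)$ over its vertices.

The \emph{covering graph} $\hat G$ has vertices $(g\cS_v,v)$. For each $g\in\cS$ and each arc $e$ from $u$ to $v$, it has an edge $(g,e)$ joining $(g\cS_u,u)$ to $(g\phi(e)\cS_v,v)$. Up to repeated bars, every symmetric framework with finitely many orbits of joints and bars has such a graph. For a connected set $F\subseteq E$, let $\langle F\rangle$ be the stabilizer of a component of its preimage in $\hat G$. This group is generated by the gains of the closed walks in $F$ at a base vertex and by the stabilizers of the vertices of $F$, conjugated along paths from the base vertex.

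Write $g\in\cS$ as $x\mapsto L_gx+\tau_0(g)$. A \emph{cocycle} is a map $\tau:\cS\to\R^2$ with $\tau(gh)=\tau(g)+L_g\tau(h)$. It defines a deformed action $g_\tau(x)=L_gx+\tau(g)$. Fix a finite-dimensional affine space $T$ of cocycles that contains $\tau_0$. The choice $T=\{\tau_0\}$ holds the group \emph{fixed}. For a wallpaper or frieze group, the space of all cocycles gives the \emph{fully flexible lattice}, and intermediate choices give partially flexible ones. The space of configurations is the affine space
\[
X=\{(p,\tau):\ \tau\in T,\ p:V(G)\to\R^2,\ g_\tau p(v)=p(v)\text{ for all }v\text{ and all }g\in\cS_v\}.
\]
A configuration places the joint $(g\cS_v,v)$ at $g_\tau p(v)$. An arc $e$ from $u$ to $v$ gives the affine map $\ell_e=p(u)-\phi(e)_\tau p(v)$ on $X$ and the squared length $q_e=\|\ell_e\|^2$.

An \emph{infinitesimal motion} of a configuration is a direction in $X$ killed by every $dq_e$. It is \emph{trivial} if it preserves, to first order, the distance between every two joints. We call $G$ \emph{independent} if the $q_e$ are algebraically independent, and \emph{rigid} if a generic configuration has only trivial infinitesimal motions. Let $c$ be the generic dimension of the space of trivial motions. Then $G$ is minimally rigid if and only if it is independent and $|E|=\dim X-c$. When the joints affinely span the plane, trivial motions are induced by infinitesimal isometries. For a fixed group, $c$ is then the dimension of the centralizer of $\cS$. For a wallpaper group with fully flexible lattice, $c$ is $3$ if $\cS$ preserves orientation and $2$ otherwise.

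\subsection{The double cover}
For $x\in\C^2$ write $x^\pm=x_1\pm ix_2$. Then $q_e=\ell_e^+\ell_e^-$. We now compute the matroid of the forms $\ell_e^\pm$ from the gain graph.

Let $\cS$ act on two copies $\hat G\times\{\pm\}$ of the covering graph, with the orientation-reversing elements exchanging the copies. Let $\tilde G$ be the quotient. It has vertices $v^+,v^-$ for each vertex $v$, and these are identified when $\cS_v$ contains a reflection. For each arc $e$ from $u$ to $v$ and each sign $\eta$, it has an edge $e^\eta$ from $u^\eta$ to $v^{\eta\det L_{\phi(e)}}$.

Let $\tilde F$ be a set of edges of $\tilde G$. For each component $Y$ of the graph $(V(\tilde G),\tilde F)$, choose a component of its preimage. This lies in one copy, say with sign $\eta_Y$, so its stabilizer $H_Y$ preserves orientation. Let $\beta(\tilde F)$ be the number of $Y$ for which $H_Y$ consists of translations. Consider the following system on the complexification $T_\C$ of $T$:
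\begin{equation}\label{eq:system}
\tau(g)^{\eta_Y}=0\qquad\text{for every $Y$ and every translation }g\in H_Y.
\end{equation}
Let $\lambda(\tilde F)$ be the rank of its linear part, and put
\[
\rho(\tilde F)=d(G)-\beta(\tilde F)+\lambda(\tilde F).
\]

\begin{lemma}\label{lem:rank}
We have $\dim X=\dim T+d(G)$. The linear parts of the forms $\ell_e^\eta$, $e^\eta\in\tilde F$, have rank $\rho(\tilde F)$. These forms have a common complex zero if and only if \eqref{eq:system} has a solution.
\end{lemma}
\begin{proof}
A complex configuration consists of some $\tau\in T_\C$ and an equivariant function on the vertices of $\hat G\times\{\pm\}$, which records the coordinates $x^\pm$ of each joint. The given forms vanish exactly when this function is constant on each component of the preimage of $\tilde F$. Such a function amounts to choosing, for each $Y$, a fixed point of $H_Y$ in its action on the coordinate $x^{\eta_Y}\in\C$.

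If there is a fixed point, then $\tau^{\eta_Y}$ vanishes on the translations in $H_Y$. Conversely, suppose that it vanishes on them. If $H_Y$ consists of translations, then every point is fixed. If not, then $H_Y$ acts through the abelian group of its linear parts, so the unique fixed point of any one rotation is fixed by all of $H_Y$. This proves the last assertion.

Apply the same argument with $T$ replaced by its space of directions. It shows that the linear parts have a common kernel of dimension $\beta(\tilde F)+\dim T-\lambda(\tilde F)$. Finally, $\beta(\emptyset)=d(G)$ and $\lambda(\emptyset)=0$.
\end{proof}

\begin{rmk}
With a fully flexible lattice, \eqref{eq:system} always has the solution $\tau=0$. For an orientation-reversing wallpaper group we may take every $\eta_Y$ to be $+$. By averaging over the point group, the restrictions of the maps $\tau^+$ to the lattice are exactly the homomorphisms to $\C$ that commute with the rotations in the point group. So if $\cS$ has no rotation of order greater than two, then $\lambda(\tilde F)$ is the rank of the lattice generated by the translations in the groups $H_Y$. Otherwise it is the minimum of that rank and $1$.
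\end{rmk}

\subsection{The general characterization}
For $F\subseteq E$ put $r(F)=\rho(\{e^+,e^-:e\in F\})$. Call $F$ \emph{collapsible} if \eqref{eq:system} has a solution for this set of $2|F|$ edges. A \emph{section} of $F$ is a set that contains exactly one of $e^+,e^-$ for each $e\in F$, and nothing else.

\begin{thm}[Main theorem]\label{thm:general}
Let $\cS$ be any group of isometries of the plane and let $T$ be any finite-dimensional affine space of cocycles containing $\tau_0$. An $\cS$-gain graph $G$, with arbitrary stabilizers, is independent if and only if the following hold.
\begin{enumerate}
\item $|F|\le r(F)$ for every $F\subseteq E$.
\item If $C$ is collapsible and is minimal among the nonempty sets with $|C|=r(C)$, then $C$ has sections $\tilde C_1,\tilde C_2$ such that $\rho(\tilde C_1)=\rho(\tilde C_2)=|C|$ and $|\tilde C_1\setminus\tilde C_2|$ is odd.
\end{enumerate}
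It is minimally rigid if and only if, in addition, $|E|=\dim T+d(G)-c$. Independence, and hence the generic dimension of the space of infinitesimal motions, can be determined from the maps $\ell_e$ in deterministic polynomial time.
\end{thm}
\begin{proof}
If some $\ell_e$ is identically zero, then $G$ is dependent and (1) fails. Otherwise apply Theorem~\ref{thm:products} to $a_e=\ell_e^+$ and $b_e=\ell_e^-$ on the complexification of $X$, and translate by Lemma~\ref{lem:rank}. The rank of the matroid is found by the greedy algorithm.
\end{proof}

Suppose that $\cS$ preserves orientation and that the lattice is fixed or fully flexible. Then $X$ is a complex affine space and the $\ell_e$ are complex affine maps, so every critical set is split and hence even. Condition (2) then becomes the count $|F|\le r(F)-1$ for nonempty collapsible $F$, in agreement with~\cite{Bernstein,MT0,MT2}. No such simplification is possible for the other wallpaper groups with flexible lattice.

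\begin{ex}\label{ex:glide}
Let $\cS$ be an orientation-reversing wallpaper group with fully flexible lattice. It contains a glide reflection $\gamma$ that is not a reflection. Take the $x$-axis parallel to the axis of $\gamma$, and let $h=h(\tau)$ be the glide length of $\gamma_\tau$. Let $u,v$ be free vertices, put $x=x_u-x_v$, and measure $y_u,y_v$ from the axis of $\gamma_\tau$. The forms $h,x,y_u,y_v$ are linearly independent. An arc from $u$ to $v$ with gain $\gamma^j$ has squared length
\[
q_j=(x-jh)^2+(y_u-(-1)^jy_v)^2.
\]
The four arcs with $j=-1,0,2,3$ are dependent, since $2(q_0-q_2)=q_{-1}-q_3$. The four arcs with $j=-1,0,2,1$ are independent, since $q_{-1}-q_1=4hx$ and $q_0-q_2=4hx-4h^2$ determine $h^2$ and $x^2$, and then $(y_u\pm y_v)^2$. Corresponding subsets of these two gain graphs have groups $\langle F\rangle$ of the same type: trivial, generated by a translation, or generated by a glide reflection. So no count based on these types characterizes independence. This is in contrast to the fixed lattice theorem for $pm$, $cm$, and $pg$ in~\cite{EKS}.
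\end{ex}

\section{Fixed symmetry groups with joints on mirrors}\label{sec:fixed}

In this section $T=\{\tau_0\}$. We find all even critical sets, which turns Theorem~\ref{thm:general} into a list of counts and forbidden subgraphs.

\subsection{Counts and necklaces}
The squared lengths now depend only on the subspaces $P_v$ and the isometries $\phi(e)$. Call two gain graphs \emph{equivalent} if they are related by the following operations, which use arbitrary isometries and preserve the $q_e$ up to a change of coordinates.
\begin{itemize}
\item Reverse an arc and invert its gain.
\item \emph{Switch} at $v$ by $h$. That is, replace $P_v$ by $hP_v$, multiply the gains leaving $v$ by $h$ on the left, and multiply those entering $v$ by $h^{-1}$ on the right.
\item Multiply the gain of an arc from $u$ to $v$ on the left by an isometry fixing $P_u$ pointwise, or on the right by one fixing $P_v$ pointwise.
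\end{itemize}

Let $F$ be a connected set of arcs. It is \emph{balanced} if it is equivalent to a gain graph with identity gains. It is \emph{rotational} if it has no mirror vertex and is equivalent to a gain graph whose gains are rotations about the origin and whose pinned vertices lie at the origin. Let $k(F)\in\{0,1,2\}$ be the dimension of the space of vectors fixed by the linear parts of $\langle F\rangle$. On the vertices of $F$, a vector killed by the linear parts of the $\ell_e$, $e\in F$, is determined by its value at one vertex, and this value can be any such fixed vector. Hence $r(F)=d(F)-k(F)$.

Let $\mu(x,y)=(x,-y)$ and $\nu(x,y)=(-x,y)$, and write $-1$ for the half-turn $\mu\nu$.

\begin{defn}
A \emph{necklace} is one of the following gain graphs on vertices $v_1,\dots,v_n$, where $n\ge2$ is even.
\begin{enumerate}[(N1)]
\item All vertices are free. For $i<n$ there are two arcs from $v_i$ to $v_{i+1}$, with gains $1,-1$. There are two arcs from $v_n$ to $v_1$, with gains $\mu,\nu$.
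\item The same, but with gains $1,\mu$ for $i<n$ and gains $\nu,-1$ from $v_n$ to $v_1$.
\item A \emph{Dixon cycle}: a cycle of length $n\ge4$ with identity gains, in which $P_{v_i}$ is alternately the $x$-axis and the $y$-axis.
\end{enumerate}
A \emph{Laman circuit} is a simple graph $R$ with $2|V(R)|-2$ edges in which every nonempty proper subset $F$ of edges has $|F|\le2|V(F)|-3$. To \emph{expand} an arc $uv$, pass to an equivalent gain graph in which its gain is the identity, and replace it by $R-uv$. Here $R$ is a Laman circuit containing $uv$, with identity gains, whose other vertices are new and free. An \emph{expanded necklace} is a gain graph equivalent to one obtained from a necklace by zero or more expansions.
\end{defn}

For $n=2$, both (N1) and (N2) are Bottema's mechanism. Doubled cycles appear as obstructions in~\cite{JKT}. The family (N3) is the symmetric form of Dixon's first mechanism~\cite{Dixon}.

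\begin{thm}[Main theorem for a fixed group]\label{thm:fixed}
Let $\cS$ be any group of isometries of the plane, held fixed. An $\cS$-gain graph $G$, with arbitrary stabilizers, is independent if and only if every nonempty connected set $F$ of arcs satisfies the following.
\begin{enumerate}[(i)]
\item $|F|\le d(F)-k(F)$.
\item $|F|\le2|V(F)|-3$ if $F$ is balanced.
\item $|F|\le d(F)-1$ if $F$ is rotational.
\item $F$ is not an expanded necklace.
\end{enumerate}
It is minimally rigid if and only if, in addition, $|E|=d(G)-c$.
\end{thm}

\begin{cor}
The counts (i)--(iii) characterize independence of all $\cS$-gain graphs if and only if $\cS$ has no two reflections in perpendicular lines. In particular, they do so for every wallpaper group except $pmm$, $cmm$, $p4m$, $p4g$, and $p6m$.
\end{cor}
\begin{proof}
If $F$ is an expanded necklace, then $\langle F\rangle$ contains a conjugate of $\{1,-1,\mu,\nu\}$. Conversely, two perpendicular reflections yield a Dixon cycle of length four. It satisfies (i)--(iii), since each of its nonempty connected subsets is a path or the whole cycle, has $k=0$, and is not rotational.
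\end{proof}

Theorem~\ref{thm:bernstein} is the case in which $\cS$ preserves orientation and all vertices are free.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:fixed}]
Condition (i) is part of Theorem~\ref{thm:general}. The squared lengths of a balanced set are restrictions of those of an ordinary framework on $V(F)$, which gives (ii). The squared lengths of a rotational set are preserved when all free vertices are rotated about the origin, which gives (iii).

Necklaces are dependent. In (N1), the two squared lengths between $v_i$ and $v_{i+1}$ sum to $2\|p(v_i)\|^2+2\|p(v_{i+1})\|^2$, and the alternating sum of these quantities is zero. In (N3) the alternating sum of the squared lengths is zero. In (N2) the two squared lengths differ by $4y_iy_{i+1}$, and the product of these differences over odd $i$ equals their product over even $i$.

Finally, suppose that an arc $f$ of a dependent set $F$ is expanded using $R$. Then $R$ is dependent by (ii), $R$ and $F$ share only $f$, and $q_f$ is not constant. By circuit elimination, $(F\cup R)-f$ is dependent.
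\end{proof}

\subsection{Diagrams}
For the converse we need a class of objects that is closed under the reductions in our induction.

\begin{defn}
A \emph{diagram} has finitely many vertices $v$, each carrying a Euclidean vector space $X_v$ of dimension $d(v)=2$ (a free vertex) or $d(v)=1$ (a mirror vertex). Write $p_v$ for a vector in $X_v$, and use orthonormal coordinates $(x_v,y_v)$ or $x_v$. Each \emph{edge} is a linearly independent pair of complex linear forms on $\bigoplus_vX_v$, taken up to nonzero scalars, of one of three kinds.
\begin{itemize}
\item A \emph{bar} between $u\ne v$ is $(a,\bar a)$, where $a=\iota_up_u-\iota_vp_v$ for some linear isometric embeddings $\iota_u:X_u\to\C$ and $\iota_v:X_v\to\C$.
\item A \emph{half-bar} at a free vertex $v$ is $(x_v+iy_v,\,x_v-iy_v)$.
\item A \emph{hyperbolic edge} between mirror vertices $u\ne v$ is $(x_u+x_v,\,x_u-x_v)$.
\end{itemize}
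\end{defn}

Expanded necklaces are diagrams in the obvious way. For diagrams we widen the meaning of \emph{Dixon cycle} to any cycle of at least three mirror vertices whose products $q_e$ have the form $x_u^2\pm x_v^2$ and are linearly dependent. Only its bars may be expanded. If there is no hyperbolic edge, then dependence means that the length is even, and we recover (N3).

Let $F$ be a connected set of edges in a diagram. Let $K(F)\subseteq\bigoplus_{v\in V(F)}X_v$ be the common kernel of its forms, and put $k(F)=\dim K(F)$. Then $W(F)$ is the annihilator of $K(F)$, and $r(F)=d(F)-k(F)$. A vector in $K(F)$ has the same norm at all vertices, and it is zero if $F$ has a half-bar or a hyperbolic edge. So $k(F)\le2$, and $k$ can only increase on passing to a connected subset. Every expanded necklace has $k=0$ and no half-bar. We record two more facts.

\begin{enumerate}[(D1)]
\item If $k(F)=2$, then $F$ is split. Indeed, identifying each $X_v$ with $K(F)$ turns every product into $\|p_u-p_v\|^2$.
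\item If $k(F)=1$, choose coordinates so that $K(F)$ is spanned by $x\equiv1$, $y\equiv0$. Every edge is then a bar with
\[
q_e=(x_u-x_v)^2+(y_u\pm y_v)^2,
\]
where $y=0$ at mirror vertices. So no edge joins two mirror vertices. Suppose that no two edges of $F$ have the same span, and form $\sum_{e\in F}\omega_eq_e$ with all $\omega_e\ne0$. Then for any two adjacent vertices $u,v$, one of $x_ux_v$ and $y_uy_v$ has a nonzero coefficient.
\end{enumerate}

Now let $C$ be a critical diagram. A subset of $C$ with surplus at most one is \emph{inseparable}, meaning that it has no partition into two nonempty sets whose spans meet trivially. This is because each of the two parts would have positive surplus. In particular, $C$ and its sides are connected. For a side $F$, let $Z=V(F)\cap V(F')$. The forms in $U=W(F)\cap W(F')$ involve only the vertices in $Z$, and they vanish on $K(F)$ and $K(F')$. Since $\dim U=2$,
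\begin{equation}\label{eq:Z}
d(Z)=2+k(F)+k(F')-k(C).
\end{equation}

\begin{lemma}\label{lem:split}
Let $C$ be a critical diagram, and let $F$ be $C$ or a side of $C$. Suppose that $J$ splits $F$ and that $F$ is not a pair of parallel hyperbolic edges. Then $F$ has no hyperbolic edge, and the eigenspaces of $J$ are conjugate spaces $A$ and $\bar A$. Moreover, there are linear isometric embeddings $z_v:X_v\to\C$, $v\in V(F)$, for which one of the following holds.
\begin{enumerate}[(a)]
\item All vertices of $F$ are free, $A$ is the span of the $z_v$, and $k(F)=0$.
\item $A$ is the span of the differences $z_u-z_v$, every edge of $F$ is a bar given by such a difference, and $k(F)=2-m$, where $m$ is the number of mirror vertices of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conjugate $\bar J$ of $J$ also splits $F$. The map $J\bar J$ is $-1$ on the span of a bar or half-bar, and $+1$ on the span of a hyperbolic edge. By inseparability, only one sign occurs. Suppose that all edges are hyperbolic. Two parallel ones have surplus zero and would form all of $C$. Two adjacent edges that are not parallel give four forms in a three-dimensional space, any three of which are independent, and these cannot be split. So $\bar J=-J$, and the eigenspaces are conjugate.

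Use the complex coordinates $x_v\pm iy_v$ at free vertices and $x_v$ at mirror vertices. Up to a scalar, the form of an edge that lies in $A$ is either a single coordinate or $\zeta-\kappa\zeta'$, where $\zeta,\zeta'$ are coordinates and $|\kappa|=1$. These forms define a graph on the coordinates that occur in them. It is connected, since otherwise $A$ and $\bar A$ would decompose and $F$ would be separable. So for any two of these coordinates, $A$ contains a form $\zeta-\kappa\zeta'$ with $|\kappa|=1$.

As $A\cap\bar A=0$, no nonzero form in $A$ is proportional to its conjugate. Hence exactly one coordinate occurs at each vertex, and $A$ has codimension at most one in their span. If the codimension is zero, then there is no mirror vertex and (a) holds. Otherwise, multiply the coordinates by suitable complex numbers of modulus one, so that $A$ is spanned by their differences. Then $r(F)=2|V(F)|-2$ and $d(F)=2|V(F)|-m$, which gives (b).
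\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:class}
An even critical diagram that is not split is an expanded necklace.
\end{prop}
\begin{proof}
Let $C$ be such a diagram, and use induction on $|C|$. Each edge has surplus one, so $|C|\ge2$. If $|C|=2$, then Lemma~\ref{lem:prime} shows that $C$ is split, because two proportional products of independent forms are split. So $|C|\ge3$, and no two edges have the same span. For a side $F$, let $f$ be the pair given by Lemma~\ref{lem:glue}(b).

\medskip\noindent\emph{Step 1: some side $F$ is split.}
The space $U$ is invariant under conjugation. By Lemmas~\ref{lem:glue}(c) and~\ref{lem:split}, we have $f=(a,\bar a)$ with $a\in A$, and $\eps_f=-1$. So $F'+f$ is even and critical. By Lemma~\ref{lem:glue}(c), $F'$ is not split. Hence $F'+f$ is not split, and $k(F')\le1$ by (D1).

In case (a) of Lemma~\ref{lem:split}, equation \eqref{eq:Z} gives $d(Z)\le3$. So $Z$ is one free vertex and $f$ is a half-bar. By induction $F'+f$ is an expanded necklace with a half-bar, which is impossible.

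In case (b), let $m_Z\le m$ be the number of mirror vertices in $Z$. By \eqref{eq:Z}, $2|Z|-m_Z\le5-m$, so $|Z|\le2$. Hence $Z=\{u,v\}$ and $f$ is the bar given by $z_u-z_v$. By induction, $F'+f$ is an expanded necklace. Then $k(F')=k(C)=0$, and \eqref{eq:Z} gives $m_Z=m$. So the vertices of $F$ outside $Z$ are free. The set $F+f$ has $2|V(F)|-2$ edges, and each nonempty proper subset $F_0$ has $|F_0|<r(F_0)\le2|V(F_0)|-2$. Thus $F+f$ is a Laman circuit, and $C$ is obtained from $F'+f$ by expanding $f$.

\medskip
From now on no side is split, so every side has $k\le1$. If $F$ is a leaf, then Lemma~\ref{lem:prime} applies to $F+f$, and its alternative (a) would split $F$. Hence $\eps_f=-1$, the set $F'+f$ is even, and
\begin{equation}\label{eq:leaf}
q_f=\sum_{e\in F}\omega_eq_e\qquad\text{with all }\omega_e\ne0.
\end{equation}

\medskip\noindent\emph{Step 2: some side has $k=1$.}
That side contains a leaf with $k=1$. Let $F$ be any leaf with $k(F)=1$, and use the coordinates of (D2). By \eqref{eq:leaf} and (D2), every vertex of $F$ occurs in $q_f$, so $V(F)=Z$. Now \eqref{eq:Z} gives
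\[
2\le|F|=d(Z)-2=1+k(F')-k(C)\le2 .
\]
Hence $|F|=2$, $d(Z)=4$, $k(F')=1$, and $k(C)=0$. So $F$ is either a path whose middle vertex $w$ is free and whose ends $u,v$ are mirror vertices, or a pair of bars between two free vertices $u,v$. In both cases the right side of \eqref{eq:leaf} has rank three unless its two coefficients sum to zero.

For the path, this shows that $U$ is spanned by $x_w-x_u$ and $x_w-x_v$. A nonzero vector in $K(F')$ then has $x_u=x_v=x_w$, and it has $y_w=0$ because its norms are equal. It extends to a vector in $K(C)$, contrary to $k(C)=0$.

So $F$ is a pair of bars, and $U$ is spanned by $y_u$ and $y_v$. A nonzero vector in $K(F')$ has $y_u=y_v=0$, and it has $x_u=-x_v$ because $k(C)=0$. Fix one such leaf $F$, and pass to the coordinates of (D2) for $F'$. In them, the two products of $F$ are $(x_u+x_v)^2+(y_u\pm y_v)^2$.

Every leaf $F_1\subseteq F'$ has $k(F_1)=1$. By what we have just shown, it consists of both possible bars of $F'$ between two free vertices, and $k(C\setminus F_1)=1$. A nonzero vector in $K(C\setminus F_1)$ has $y=0$ on $F$, and hence everywhere. Its $x$-coordinate changes sign across $F$ and across no other edge of $C\setminus F_1$. So $F_1$ separates $u$ from $v$ in $F'$. Delete $F$ and all the leaves contained in $F'$. It follows that the remaining components are arranged in a cycle, with consecutive components joined by one deleted pair.

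Suppose that one of these components has a nonempty edge set $B$. It meets $B'=C\setminus B$ in one or two free vertices. A form in $W(B)\cap W(B')$ involves only these vertices, and it vanishes on the vector $x\equiv1$, $y\equiv0$. If there are two such vertices, it also vanishes on the vector with $y\equiv0$ and $x$-coordinates $1,-1$, since this extends to a vector in $K(B')$. So $W(B)\cap W(B')$ lies in the span of at most two $y$-coordinates. By \eqref{eq:meet}, it is spanned by two $y$-coordinates and $\sigma(B)=\sigma(B')=1$. The span of a single bar is not of this form, so $B$ is a side. It then contains a leaf, which is a contradiction.

Thus $C$ is a doubled cycle with the gains of (N2), of some length $n\ge2$. Its products have the same linear span as
\[
y_iy_{i+1}\quad\text{and}\quad(x_i-x_{i+1})^2+y_i^2+y_{i+1}^2\qquad(1\le i\le n),
\]
where $x_{n+1}=-x_1$ and $y_{n+1}=y_1$. If $n$ were odd, these would determine every $y_i^2$ and every $(x_i-x_{i+1})^2$, and so they would be independent. This contradicts Lemma~\ref{lem:parity}. So $n$ is even and $C$ is a necklace.

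\medskip\noindent\emph{Step 3: every side has $k=0$.}
If $C$ has no side, put $D=C$. Otherwise put $D=F+f$ for a leaf $F$. In that case $d(Z)=2$ by \eqref{eq:Z}, and we regard $f$ either as a half-edge at the free vertex in $Z$ or as an edge between the two mirror vertices in $Z$. Half-bars also count as half-edges.

In both cases $D$ is critical and $|D|\ge3$. By Lemma~\ref{lem:prime} or \eqref{eq:leaf}, there is a relation $\sum_{e\in D}\omega_eq_e=0$ with all $\omega_e\ne0$. Also $|D|=d(D)$. This is clear when $D=F+f$, and when $D=C$ it holds because (D1) and (D2) rule out $k(C)=2$ and $k(C)=1$.

A \emph{link} is the set of all edges of $D$ between two adjacent vertices. The terms of the relation that involve both of these vertices must cancel within the link. A link between mirror vertices has one edge, since two would have surplus zero. Its product is therefore a combination of $x_u^2$ and $x_v^2$ with nonzero coefficients. A link with a free end $u$ consists of bars with products $\|p_u-h_ep_v\|^2$, for distinct isometric embeddings $h_e:X_v\to X_u$. Summing over the link, $\sum\omega_eh_e=0$. So it has at least two bars, and if it has exactly two then their embeddings are $\pm h$. It contributes $(\sum\omega_e)(\|p_u\|^2+\|p_v\|^2)$ to the relation.

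Suppose that $\sum\omega_e=0$ for some link with a free end. This link is dependent. Proper subsets of $D$ are independent by Theorem~\ref{thm:products}, so the link is all of $D$. Then $D=C$, and it has $2+d(v)$ bars. If $d(v)=1$, we get an affine dependence among three distinct points of a circle, which is impossible. So there are four maps $h_e\in O(2)$. They do not all have the same determinant, since $C$ is not split. Rotations and reflections span complementary spaces of matrices, so $\sum\omega_eh_e=0$ holds for each kind separately. Hence there are two of each kind, and they are negatives of each other. This is (N1) with $n=2$.

Otherwise, every link and half-edge contributes a nonzero quadratic form at each of its ends. So each vertex meets at least two links or half-edges. Let each link divide its number of edges equally between its ends, and let each half-edge give $1$ to its vertex. A free vertex receives at least $2$ and a mirror vertex at least $1$. Since $|D|=d(D)$, equality holds everywhere. So each vertex meets exactly two links or half-edges, no link joins a free vertex to a mirror vertex, and each link between free vertices has two bars.

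Suppose that all vertices of $D$ are free. If $D$ is a path with a half-edge at each end, choose coordinates in which every link has embeddings $\pm1$. This shows that $C$ or $F$ is split, a contradiction. So $D$ is a cycle of links without half-edges, and $D=C$. Choose coordinates in which every link but one has embeddings $\pm1$. The last has embeddings $\pm h$, and $h$ is a reflection because $C$ is not split. We may take $h=\mu$. The relation among the forms $\|p_u\|^2+\|p_v\|^2$ forces the length to be even. So $C$ is (N1).

Finally, suppose that all vertices of $D$ are mirror vertices. Then $D$ is a cycle, and its edges other than $f$ have products $x_u^2\pm x_v^2$. If $D=C$, it is a Dixon cycle. Otherwise \eqref{eq:leaf} shows that $q_f$ is proportional to $x_u^2\pm x_v^2$, where $Z=\{u,v\}$. So $f$ is a bar or a hyperbolic edge, and $F'+f$ is a smaller even critical diagram that is not split. By induction it is an expanded necklace. Every edge created by an expansion has a free end, so this necklace is a Dixon cycle and $f$ is one of its original edges. Replacing $f$ by the path $F$ gives a longer Dixon cycle, and $C$ is obtained from it by the same expansions.
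\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:fixed}]
Assume (i)--(iv). The surplus is additive over components, so (i) gives $\sigma\ge0$. By Theorem~\ref{thm:products}, it suffices to derive a contradiction from an even critical set $C$. Such a set is connected. It has at least two arcs, because a critical singleton has two transversal bases that differ in one place. So each of its arcs has $r=2$.

The forms of $C$ have a common zero, and its real part is also one. Switch so that this zero places every vertex of $C$ at the origin. The gains of $C$ then lie in $O(2)$. Since each arc has $r=2$, a loop must be a nontrivial rotation at a free vertex, and an arc at a pinned vertex must have a free other end. These arcs are half-bars, and all other arcs are bars. After discarding the pinned vertices, $C$ is a diagram without hyperbolic edges.

The product of a bar with gain $g$ determines the bilinear form $\langle p_u,gp_v\rangle$ on $X_u\times X_v$. This in turn determines $g$ up to the pointwise stabilizers of $P_u$ and $P_v$. Changes of orthonormal coordinates are switchings. So a diagram that has only bars determines its gain graph up to equivalence.

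If $C$ is not split, then it is an expanded necklace by Proposition~\ref{prop:class}, contrary to (iv). If it is split, apply Lemma~\ref{lem:split}. In case (b), $C$ is balanced and $|C|=2|V(C)|-2$, contrary to (ii). In case (a), switch so that each $z_v$ is the standard coordinate on $\C$. Then every gain between free vertices is a rotation about the origin, and the gains at pinned vertices can be replaced by the identity. So $C$ is rotational and $|C|=d(C)$, contrary to (iii).
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:general} characterizes generic symmetry-forced infinitesimal rigidity in the plane without the assumptions that the group preserves orientation, acts freely, or stays fixed. For fixed groups, Theorem~\ref{thm:fixed} gives the answer in the form of counts and forbidden subgraphs. The proof of Theorem~\ref{thm:general} uses the symmetry only to compute a rank function, so Theorem~\ref{thm:products} applies equally to any other affine constraints on the joints.

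Some questions remain.
\begin{itemize}
\item For flexible lattices we have a criterion, an algorithm, and the decomposition in Lemmas~\ref{lem:prime} and~\ref{lem:glue}, but no explicit list of the even critical sets. Example~\ref{ex:glide} shows that such a list must involve arithmetic relations among the gains.
\item Nonlinear constraints on the lattice, such as a fixed area for the fundamental domain, are not covered by our model.
\item Is there a Henneberg-type construction of the minimally rigid gain graphs in Theorem~\ref{thm:fixed}?
\end{itemize}

\end{document}
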